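\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm*}{Main theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\hb}{\overline{h}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
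\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}

\title[Motivic representation stability]{Motivic representation stability and the theorem of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petersen proved representation stability for the Borel--Moore homology of generalized configuration spaces of any irreducible variety, and Dupont and Juteau asked for a motivic version. We show that for rational Chow groups this version, with the expected range, is equivalent to Beauville's vanishing conjecture for abelian varieties. The key step reduces the hypercube conjecture for arbitrary varieties to the case of curves, with no loss in the bound. Hence Beauville's conjecture also implies the stability of Chow groups of symmetric powers of every smooth projective variety. Unconditionally, we prove representation stability of higher Chow groups for rationally connected varieties and for varieties with finite-dimensional motive over finite fields. For any variety with finite-dimensional motive, we prove it for the cycles generated by those on a fixed power.
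\end{abstract}

\maketitle

\section*{Introduction}

By the theorem of the cube, a divisor class on a product of three smooth projective varieties is a sum of classes pulled back from products of two of them. The K\"unneth formula gives a similar statement for cohomology classes of degree $2p$ on a product of more than $2p$ factors. The \emph{hypercube conjecture} predicts the same for cycles of codimension $p$ with rational coefficients: the pullback map
\begin{equation}\label{eq: hypercube}
\bigoplus_{i=1}^n \CH^p\Big(\prod_{j\neq i}X_j\Big)\longrightarrow \CH^p(X_1\times\cdots\times X_n)
\end{equation}
should be surjective for $n>2p$.

In cohomology, the K\"unneth formula is the source of representation stability for the configuration spaces $\Conf_n(X)$ of $n$ distinct ordered points \cite{church,CEF}. A very general result of this kind is due to Petersen \cite{petersen}. He takes any irreducible variety $X$, possibly singular, and finitely many closed subsets $A_\alpha\subsetneq X^{r_\alpha}$. He then considers the space $F(n)\subset X^n$ of tuples with no subtuple in any $A_\alpha$, and proves that its Borel--Moore homology in each fixed codegree is a finitely generated FI-module. Dupont and Juteau \cite{DJ} lifted the spectral sequence behind this theorem to \'etale motives, and proposed the problem of proving motivic representation stability.

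This article addresses that problem for motivic Borel--Moore homology, that is, for the higher Chow groups $\CH^p(F(n),m)$, with rational coefficients. The closest earlier result is due to Horel and Palmer \cite{HP}. They treat unordered configurations, with more general coefficients, for open varieties with mixed Tate motive in \'etale motivic cohomology and for affine space in motivic cohomology. There are also stability results in Grothendieck rings \cite{howe,callejahablicsek}, which do not concern Chow groups.

We identify the obstruction exactly. The Chow motive of an abelian variety $A$ splits as $\bigoplus_w h^w(A)$, where multiplication by an integer $a$ acts on $h^w(A)$ as $a^w$. Beauville \cite{beauville} conjectured that $\CH^p(h^w(A))=0$ for $w>2p$. Our main result is the following (see Theorem \ref{thm: main} for a more precise statement).

\begin{mainthm*}
The following statements about complex varieties, each made for all $p$, are equivalent.
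\begin{enumerate}[(a)]
\item Beauville's vanishing conjecture holds.
\item The map \eqref{eq: hypercube} is surjective for $n>2p$ and all irreducible varieties $X_1,\ldots,X_n$.
\item For every connected smooth projective variety $X$ and every $n>2p$, the restriction $\CH^p(X^n/\Sg_n)\to \CH^p(X^{n-1}/\Sg_{n-1})$ is bijective.
\item For every irreducible variety and all its generalized configuration spaces, the groups $\CH^p(F(n))$ are representation stable and generated in degree $\leq 2p$.
\item For every connected smooth projective curve $C$, the groups $\CH^p(\Conf_n(C)/\Sg_n)$ are stable for $n\geq 2p$.
\end{enumerate}
\end{mainthm*}

Two restricted forms of this equivalence were known. Statement (a) is equivalent to (b) for abelian varieties (see \cite[\S 5]{fu}), and Kimura and Vistoli \cite{KV} proved that it is equivalent to their strong stability conjecture (c) for curves. Both concern motives of abelian type only. The new point is that (a) governs \emph{all} varieties, with no appeal to the standard conjectures or to finite-dimensionality. The theorem also holds with $2p$ replaced by any bound that grows at least as fast.

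We do not prove Beauville's conjecture, so (d) remains open for general varieties when $p\geq 2$. Our unconditional results are as follows (see Theorems \ref{thm: higher} and \ref{thm: systems} for the ranges).

\begin{thm*}
Let $X$ be an irreducible variety over an algebraically closed field $k$.
\begin{enumerate}[1)]
\item If $X$ is birational to a smooth projective rationally connected variety, then all higher Chow groups of all its generalized configuration spaces are representation stable.
\item If $k=\overline{\mathbb{F}}_q$ and $X$ is smooth projective with finite-dimensional motive, then all higher Chow groups of $\Conf_n(X)$ are representation stable.
\item Let $X$ be smooth projective with finite-dimensional motive and let $e\geq 1$. Consider the cycles on the powers of $X$ obtained from arbitrary cycles on $X^e$ by linear combinations, products, pullbacks and pushforwards. They are representation stable in each codimension $p$, with a range linear in $p$.
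\end{enumerate}
\end{thm*}

Finite-dimensionality is meant in the sense of Kimura and O'Sullivan \cite{kimura,AK}, and holds for curves and abelian varieties. Part 3) complements a theorem of O'Sullivan \cite{OSfiniteness}, which says that finitely many cycles generate a finite-dimensional space on each power $X^n$ separately. We allow infinitely many generators and control all powers at once.

The reduction of (b) to (a) is an induction on $p$. The conjecture in smaller codimension makes the cokernel of \eqref{eq: hypercube} a birational invariant of each factor. A class can then be tested at the generic point of a factor, and this point can be joined to a base point by a curve. The argument combines the classical proof of the theorem of the cube \cite[\S 6]{mumford} with the generic point method of Bloch and Srinivas \cite{BS}. For higher Chow groups of configuration spaces we also need a Postnikov system compatible with forgetting points. The one in \cite{DJ} is shown there to be functorial for morphisms inducing isomorphisms of posets, which excludes these maps, so we construct a variant on cycle complexes.

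\subsection*{Perspectives}

Proposition \ref{prop: one curve} shows that even for one elliptic curve, stability with no prescribed range is a weak form of Beauville's conjecture. This seems the natural case to attack next. We do not know what happens with integral coefficients.

\subsection*{Outline}

In \S\ref{sec: 1} we fix the notion of stability. In \S\ref{sec: 2} we study cycles on products, and prove the reduction to curves and part 3) above. In \S\ref{sec: 3} we pass to configuration spaces and prove the remaining statements.

\section{FI-modules}\label{sec: 1}

The material of this section comes from \cite[\S 3]{CEF}. We include the short proofs because our vector spaces usually have infinite dimension.

\subsection{Weight and stability degree}

An \emph{FI-module} is a functor $M$ from finite sets and injections to $\Q$-vector spaces. It is \emph{generated in degree $\leq N$} if for $|I|>N$ the space $M(I)$ is spanned by the images of the $M(J)$ with $J\subsetneq I$. We write $[n]=\{1,\ldots,n\}$.

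\begin{defi}
Let $w,s\in\N\cup\{\infty\}$. An FI-module $M$ has \emph{weight $\leq w$} if, for all $n$, every irreducible $\Sg_n$-constituent of $M([n])$ has first row of length $\geq n-w$. It has \emph{stability degree $\leq s$} if the map of coinvariants
$$M(A\sqcup[n])_{\Sg_n}\longrightarrow M(A\sqcup[n+1])_{\Sg_{n+1}}$$
is bijective for all finite sets $A$ and all $n\geq s$. If both conditions hold then $M$ has \emph{type $(w,s)$}. It is \emph{representation stable} if it has type $(w,s)$ with $w$ and $s$ finite.
\end{defi}

For finite-dimensional spaces, type $(w,s)$ implies uniform representation stability in the sense of Church and Farb for $n\geq w+s$ \cite[\S 3.3]{CEF}.

\begin{lem}\label{lem: closure}
The FI-modules of type $(w,s)$ are closed under kernels, cokernels and extensions. If a complex of FI-modules has a finite filtration whose graded pieces have homology of type $(w,s)$ in all degrees, then so does the complex.
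\end{lem}

\begin{proof}
The weight condition passes to subquotients and extensions. For the stability degree, use the exactness of coinvariants and the five lemma. The second claim follows from the first by long exact sequences.
\end{proof}

\subsection{Induced modules}

For a functor $W$ from finite sets and bijections to $\Q$-vector spaces, we define the FI-module $\Ind W$ by $(\Ind W)(I)=\bigoplus_{B\subset I}W(B)$.

\begin{lem}\label{lem: induced}
\phantom{}
\begin{enumerate}[1)]
\item $\Ind W$ has weight $\leq w$ if and only if $W(B)=0$ for $|B|>w$. It then has type $(w,w)$ and is generated in degree $\leq w$.
\item If $W(A\sqcup[t])_{\Sg_t}=0$ for all $A$ and all $t>s$, then $\Ind W$ has stability degree $\leq s$.
\end{enumerate}
\end{lem}

\begin{proof}
The second claim follows from the formula
$$(\Ind W)(A\sqcup[n])_{\Sg_n}=\bigoplus_{A'\subset A}\ \bigoplus_{t\leq n}W(A'\sqcup[t])_{\Sg_t}\ .$$
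By Pieri's rule, the constituents of $(\Ind W)([n])$ coming from $W([j])$ have first row of length $\geq n-j$. Equality occurs for large $n$ if $W([j])\neq 0$. Together with the second claim this gives the first.
\end{proof}

\section{Cycles on products}\label{sec: 2}

This section contains the cycle-theoretic arguments. Its main results are Theorems \ref{thm: reduction} and \ref{thm: systems}.

\subsection{The reduced motive}

From now on $k$ is an algebraically closed field, a variety is a reduced quasi-projective $k$-scheme, and all coefficients are rational. We work in Voevodsky's category $\DM$ of geometric motives over $k$ \cite{voevodsky,CD}. For a variety $Y$ with compactly supported motive $M^c(Y)$, an integer $e$ and an object $M\in\DM$ we set
$$h_e(Y)=M^c(Y)(-e)[-2e]\ ,\qquad \CH^p(M,m)=\Hom(\Q(-p)[m-2p],M)\ .$$
Then $\CH^p(h_e(Y),m)$ is Bloch's group $\CH_{e-p}(Y,m)$, which vanishes for $m<0$. We omit $m$ when it is zero. For $Z\subset Y$ closed there is a localization triangle
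$$h_e(Z)\longrightarrow h_e(Y)\longrightarrow h_e(Y\setminus Z)\stackrel{+1}{\longrightarrow}\ .$$
For $Y$ irreducible we write $h(Y)=h_{\dim Y}(Y)$. If $Y$ is smooth this is the dual of $M(Y)$, and if it is also projective this is its cohomological Chow motive.

For $c\geq 0$, let $\D_c$ be the thick subcategory of $\DM$ generated by the $h_e(Y)$ with $e-\dim Y\geq c$. For $c<0$ we set $\D_c=\D_0$. We have
\begin{equation}\label{eq: effectivity}
\D_c\otimes\D_{c'}\subset\D_{c+c'}\qquad\mbox{and}\qquad \CH^p(M,m)=0\ \mbox{ for } M\in\D_c,\ p<c\ .
\end{equation}

Let $X$ be irreducible and let $o\in X(k)$ be a smooth point. The fundamental class $\Q\to h(X)$ has a retraction $o^*$, given by restriction to the smooth locus and then to $o$. Thus
$$h(X)=\Q\oplus\hb(X)\ ,\qquad \hb(X)=\ker(o^*)\in\D_0\ .$$
For irreducible varieties $X_1,\ldots,X_n,T$ we set
$$V^p_m(X_1,\ldots,X_n;T)=\CH^p\big(\hb(X_1)\otimes\cdots\otimes\hb(X_n)\otimes h(T),m\big)\ ,$$
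and we omit $T$ when it is a point. This is the subspace of $\CH^p(X_1\times\cdots\times X_n\times T,m)$ killed by all the $o_i^*$. It is also the quotient of that group by the pullbacks along the $n$ projections that forget one $X_i$, so it does not depend on the base points. For any $P\in\DM$ we have an isomorphism of FI-modules
\begin{equation}\label{eq: powers induced}
\big(I\mapsto \CH^p(P\otimes h(X^I),m)\big)\ \simeq\ \Ind\big(B\mapsto \CH^p(P\otimes\hb(X)^{\otimes B},m)\big)\ .
\end{equation}

\begin{rem}\label{rem: strata}
Suppose that $V^q_m(X_1,\ldots,X_n;T)=0$ for all irreducible $T$ and all $q\leq p-c$. Then $\CH^p(\hb(X_1)\otimes\cdots\otimes\hb(X_n)\otimes h_e(Y),m)=0$ whenever $e-\dim Y\geq c$. To see this, cut $Y$ into irreducible locally closed pieces and use localization.
\end{rem}

We will use the following facts \cite{DeMu,kunnemann,kimura}, where $\Sym^w$ is the image of the symmetrizing projector. For an abelian variety $A$ we have $h^w(A)=\Sym^w h^1(A)$, and $h^1$ is an additive functor on abelian varieties up to isogeny. For a connected smooth projective curve $C$ of genus $g$ with Jacobian $J$ we have $\hb(C)=h^1(J)\oplus\Q(-1)[-2]$ and $\Sym^{w}h^1(J)=0$ for $w>2g$.

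\subsection{Reduction to curves}

\begin{thm}\label{thm: reduction}
Assume that $k$ has infinite transcendence degree over its prime field. Let $N:\N\to\N$ be strictly increasing and let $p_0,m_0\in\N\cup\{\infty\}$. Suppose that
$$\CH^p(h^w(A),m)=0\qquad\mbox{for } p\leq p_0,\ m\leq m_0,\ w>N(p)$$
and all abelian varieties $A$ over $k$. Then
$$V^p_m(X_1,\ldots,X_n;T)=0\qquad\mbox{for } p\leq p_0,\ m\leq m_0,\ n>N(p)$$
and all irreducible varieties $X_1,\ldots,X_n,T$.
\end{thm}

\begin{proof}
The hypothesis holds over every algebraically closed field of the same characteristic as $k$. Indeed, an abelian variety and a class on it descend to an algebraically closed subfield of finite transcendence degree. This subfield embeds in $k$, and extension of scalars is injective on rational higher Chow groups.

We prove the conclusion over all these fields at once, by induction on $p$. It is trivial for $p<0$. Fix $m\leq m_0$ and $n>N(p)$. We may assume that no $X_i$ is a point, since the reduced motive of a point is zero.

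\begin{enumerate}[a)]
\item \emph{Replacing $T$ or some $X_i$ by a dense open subset does not change $V^p_m$.} Let $U\subset X_1$ be dense open with complement $D$, and let $d=\dim X_1$. Choosing the base point in $U$ we get a triangle
$$h_d(D)\longrightarrow\hb(X_1)\longrightarrow\hb(U)\stackrel{+1}{\longrightarrow}\ .$$
It suffices to show that
$$\CH^p\big(\hb(X_2)\otimes\cdots\otimes\hb(X_n)\otimes h_{d+\dim T}(D\times T),m'\big)=0\qquad\mbox{for } m'=m,\ m-1\ .$$
For $0\leq q<p$ we have $n-1>N(p)-1\geq N(q)$. The vanishing therefore follows from the induction hypothesis and Remark \ref{rem: strata} with $c=1$. The argument for $T$ is the same, with all $n$ reduced factors present.

\item \emph{We may assume that $T$ is a point.} Suppose that $V^p_m(X_1,\ldots,X_n)$ vanishes over $\overline{k(T)}$. A class on $X_1\times\cdots\times X_n\times T$ then becomes a sum of pullbacks over $\overline{k(T)}$, hence over a finite extension of $k(T)$. By pushing forward and dividing by the degree, it is a sum of pullbacks over $k(T)$, hence over a dense open subset of $T$. By a), its image in $V^p_m(X_1,\ldots,X_n;T)$ is zero.

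\item \emph{The case of curves.} Suppose that all the $X_i$ are curves. By a) we may take them smooth and projective, with Jacobians $J_i$. Then
$$V^p_m(X_1,\ldots,X_n)=\bigoplus_{B\subset[n]}\CH^{p-n+|B|}\Big(\bigotimes_{i\in B}h^1(J_i),m\Big)\ .$$
Put $j=n-|B|$. The terms with $j>p$ vanish. In the others, the tensor product is a direct summand of $h^{n-j}(\prod_{i\in B}J_i)$. They vanish by hypothesis, because $n-j>N(p)-j\geq N(p-j)$.

\item \emph{The general case.} We use a second induction, on the number of factors of dimension $\geq 2$. By a) we may assume that all the $X_i$ are smooth, so that arbitrary pullbacks are defined. Suppose that $\dim X_1\geq 2$, and let $\alpha\in\CH^p(X_1\times\cdots\times X_n,m)$ be killed by all the $o_i^*$.

Let $K=\overline{k(X_1)}$ and let $\eta\in X_1(K)$ be the geometric generic point. Two points of an irreducible variety lie on an irreducible curve \cite[\S 6]{mumford}. After normalizing we get a connected smooth curve $C$ over $K$, a morphism $\varphi:C\to X_{1,K}$, and points $c_0,c_1\in C(K)$ mapping to $o_1,\eta$. The class $\varphi^*\alpha_K$ is killed by $c_0^*,o_2^*,\ldots,o_n^*$. So it lies in $V^p_m(C,X_{2,K},\ldots,X_{n,K})$, which is zero by the second induction. Hence
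$$\eta^*\alpha_K=c_1^*\varphi^*\alpha_K=0\ .$$
This class is the restriction of $\alpha$ to the geometric generic fiber of the projection to $X_1$. As in b), it follows that $\alpha$ vanishes on $U\times X_2\times\cdots\times X_n$ for a dense open $U\subset X_1$. By a) we get $\alpha=0$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Two vanishing lemmas}

The first lemma is an application of the decomposition of the diagonal \cite{BS}. Let $X$ be irreducible. We say that it has \emph{zero-cycles supported in genus $g$} if there are a smooth projective variety $X'$ birational to $X$, a connected smooth projective curve $C$ of genus $g$, and a morphism $i:C\to X'$ that is surjective on $\CH_0$ over $\overline{k(X')}$. If $X'$ is rationally connected, we can take $g=0$ and $i$ constant.

\begin{lem}\label{lem: zero cycles}
If $X$ has zero-cycles supported in genus $g$, then $\Sym^t\hb(X)\in\D_{t-2g}$ for all $t\geq 0$.
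\end{lem}

\begin{proof}
Let $d=\dim X$. By \cite{BS}, the diagonal of $X'$ is rationally equivalent to the sum of a cycle pushed forward from $X'\times C$ and a cycle supported on $D\times X'$, with $D\subsetneq X'$ closed. We have $\Hom(h(X'),h_d(D))=\CH_d(D\times X')$. So the identity of $h(X')$ factors through a morphism $h(X')\to h(C)\oplus h_d(D)$ with first component $i^*$.

Choose base points compatible with $i$. Then $\hb(X')$ is a direct summand of $\hb(C)\oplus h_d(D)=h^1(J)\oplus E$, where $J$ is the Jacobian of $C$ and $E\in\D_1$. Thus $\Sym^t\hb(X')$ is a direct summand of $\bigoplus_{j\leq \min(t,2g)}\Sym^jh^1(J)\otimes\Sym^{t-j}E$, which lies in $\D_{t-2g}$.

For a distinguished triangle $M'\to M\to M''$, the object $\Sym^tM$ is an iterated extension of the $\Sym^jM'\otimes\Sym^{t-j}M''$ \cite{guletskii}. So the property in the lemma passes in both directions along a morphism in $\D_0$ whose cone is in $\D_1$. We apply this to $\hb(X')\to\hb(U)\leftarrow\hb(X)$, for a common dense open subset $U$.
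\end{proof}

The second lemma is Soul\'e's weight argument \cite{soule}.

\begin{lem}\label{lem: frobenius}
Let $k=\overline{\mathbb{F}}_q$ and let $X$ be connected, smooth and projective, with finite-dimensional motive. Then $\CH^p(\hb(X)^{\otimes b}\otimes h(X^j),m)=0$ for $b>2p$ and all $j,m$.
\end{lem}

\begin{proof}
After enlarging $q$, we may assume that $X$, its base point, the decomposition of its motive into even and odd parts, and a given class are defined over $\mathbb{F}_q$. By Deligne's theorem, the characteristic polynomial $f$ of the Frobenius $\phi$ on the $\ell$-adic cohomology of positive degree has rational coefficients, and its roots have absolute value $\geq q^{1/2}$. The endomorphism $f(\phi)$ of $\hb(X)$ is homologically trivial, hence nilpotent \cite{kimura}.

The Frobenius of $\hb(X)^{\otimes b}\otimes h(X^j)$ is thus killed by a polynomial whose roots have absolute value $\geq q^{b/2}>q^p$. On the other hand it acts on $\CH^p(X^{b+j},m)=K_m(X^{b+j})^{(p)}$ as the Adams operation $\psi^q$, that is, as $q^p$. So the given class is zero.
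\end{proof}

\subsection{The cycles generated by a fixed power}

Let $X$ be connected, smooth and projective of dimension $d$, and let $e\geq 1$. Consider the families of graded subalgebras of the $\CH^*(X^I)$ that are stable under pullback and pushforward along the morphisms $X^J\to X^I$ induced by all maps $I\to J$. Let $R_e$ be the smallest such family containing $\CH^*(X^e)$. Its part $R^p_e$ of codimension $p$ is an FI-module.

\begin{thm}\label{thm: systems}
Assume that $X$ has finite-dimensional motive. There is an integer $\gamma$, depending only on $e$ and the Betti numbers of $X$, such that for all $p$ the FI-module $R^p_e$ has type $(\gamma p,\gamma p)$ and is generated in degree $\leq\gamma p$.
\end{thm}

We need Weyl's polarization theorem for super vector spaces. A similar transfer of degree bounds from symmetric to exterior algebras appears in \cite{gandini}.

\begin{lem}\label{lem: weyl}
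Let $G$ be a reductive group over $\Q$ and $U$ a finite-dimensional representation. Let $S=\bigoplus_{n,p\geq 0}S_{n,p}$ be a finitely generated commutative bigraded $G$-algebra with $S_{0,0}=\Q$. We view $U$ and $S$ as purely even. There is an integer $\gamma$ such that, for every super vector space $M$, the algebra
$$A(M)=\big(S\otimes\Sym(U\otimes M)\big)^G$$
is generated by homogeneous elements of bidegrees $(n,p)$ with $n\leq\gamma$.
\end{lem}

\begin{proof}
By Cauchy's formula, $A(M)=\bigoplus_\lambda (S\otimes\mathbf{S}_\lambda U)^G\otimes\mathbf{S}_\lambda M$, where $\mathbf{S}_\lambda$ is a Schur functor and $\lambda$ has at most $\dim U$ rows. This algebra is connected for the grading by $n+p+|\lambda|$. Its product is given by morphisms of Schur functors that do not depend on $M$. So its space of indecomposables is $\bigoplus_\lambda Q_\lambda\otimes\mathbf{S}_\lambda M$, for bigraded spaces $Q_\lambda$ independent of $M$.

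Take $M=\Q^{\dim U}$ purely even. Then all these $\mathbf{S}_\lambda M$ are nonzero, and $A(M)$ is finitely generated by Hilbert's theorem. Hence $\bigoplus_\lambda Q_\lambda$ has finite dimension, and we can choose $\gamma$ to bound the degrees $n$ that occur in it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: systems}]
We translate the problem into invariant theory.
\begin{enumerate}[a)]
\item We recall O'Sullivan's description of finite-dimensional motives \cite{OSstructure,OSfiniteness}. Write $\hb(X)=h_+\oplus h_-$, with $h_+$ even of rank $a$ and $h_-$ odd of rank $-b$. Let $G=\GL_a\times\GL_b\times\mathbb{G}_m$, with standard representations $V_+,V_-,\chi$, and put $V=V_+\oplus V_-$. Let $\Rep(G)$ be its category of finite-dimensional representations, with the sign rule for the parity defined by $(1,-1,1)\in G$. There is a tensor functor $\Phi$ from $\Rep(G)$ to Chow motives with $\Phi V_\pm=h_\pm$ and $\Phi\chi=\Q(1)[2]$. There is also a supercommutative $G$-algebra $\Oc$ with isomorphisms
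$$\Hom(\Phi U_1,\Phi U_2)=\Hom_G(U_1\otimes U_2^\vee,\Oc)\ ,$$
under which composition and tensor product are induced by the multiplication of $\Oc$. In particular
$$\CH^p(\hb(X)^{\otimes n})=(V^{\otimes n}\otimes\chi^p\otimes\Oc)^G\ .$$
The \emph{coefficients} of a morphism are the elements of the image of the corresponding map to $\Oc$.

\item Let $\Oc'\subset\Oc$ be generated by the coefficients of the following morphisms: all cycles on $X^e$, and the pullback and pushforward along $X\to\operatorname{Spec}k$ and along the diagonal $X\to X^2$. Morphisms with coefficients in $\Oc'$ are closed under linear combinations, composition and tensor product. They include those coming from $\Rep(G)$, such as permutations of factors. So all elements of $R_e$ have coefficients in $\Oc'$.

The listed morphisms involve only finitely many representations $U_1\otimes U_2^\vee$. Their direct sum $U$ depends only on $a,b,d,e$. Separating the even and odd parts of each coefficient map, we get a surjection of $G$-algebras $\Sym(U\otimes M)\to\Oc'$ for some super vector space $M$.

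\item Let $P=\bigoplus_nP_n$ be the ordinary polynomial algebra on $V_+^{\oplus a}\oplus V_-^{\oplus b}$. By Cauchy's formula, $P_n$ and $V^{\otimes n}$ have the same irreducible constituents. Put $S_{n,p}=P_n\otimes\chi^p$ for $n,p\geq 0$, and let $\gamma$ be given by Lemma \ref{lem: weyl}. Since $G$ is reductive, the bigraded algebra $A'=(S\otimes\Oc')^G$ is a quotient of $A(M)$. It is therefore generated by homogeneous elements with $n\leq\gamma$.

Since the powers of $X$ are connected, $\CH^0(\hb(X)^{\otimes n})$ is $\Q$ for $n=0$ and zero for $n>0$. So the generators with $p=0$ are scalars and can be discarded. A monomial of bidegree $(n,p)$ in the others has at most $p$ factors. Thus $A'_{n,p}=0$ for $n>\gamma p$, and hence
\begin{equation}\label{eq: invariants vanish}
(V^{\otimes n}\otimes\chi^p\otimes\Oc')^G=0\qquad\mbox{for } n>\gamma p\ .
\end{equation}

\item The family $R_e$ contains the class of $o$, so it is stable under the projectors that define \eqref{eq: powers induced}. Hence $R^p_e=\Ind W$ with $W(B)=R^p_e(B)\cap\CH^p(\hb(X)^{\otimes B})$. By b) and \eqref{eq: invariants vanish}, $W(B)=0$ for $|B|>\gamma p$. We conclude by Lemma \ref{lem: induced}.\qedhere
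\end{enumerate}
\end{proof}

\section{The main theorem}\label{sec: 3}

\subsection{Configuration functors}

Let $X$ be an irreducible variety of dimension $d\geq 1$. For a point $x$ of the scheme $X^I$ and a subset $J\subset I$, we denote by $x_J$ its image in $X^J$.

\begin{defi}\label{defi: configuration}
A \emph{configuration functor of order $r\geq 2$} on $X$ is a family of nonempty open subsets $F(I)\subset X^I$, compatible with bijections of finite sets, such that:
\begin{enumerate}[(i)]
\item $x\in F(I)$ if and only if $x_J\in F(J)$ for all $J\subset I$ with $|J|\leq r$;
\item for $|I|\leq r$ and $i\in I$, the projection $F(I)\to F(I\setminus\{i\})$ is surjective.
\end{enumerate}
It is \emph{diagonal} if membership in $F(I)$ depends only on which coordinates are equal.
\end{defi}

The usual configuration spaces form a diagonal configuration functor $\Conf(X)$ of order $2$. Petersen's spaces agree with a configuration functor of order $r=\max(2,\max_\alpha r_\alpha)$ for $n\geq r$: it suffices to replace $F(n)$, for $n<r$, by the image of $F(r)$ in $X^n$. Flat pullback makes $I\mapsto\CH^p(F(I),m)$ an FI-module, which we denote by $\CH^p(F,m)$. We set $Z(I)=X^I\setminus F(I)$.

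\subsection{Chow groups}

\begin{thm}\label{thm: main}
Assume that $k$ has infinite transcendence degree over its prime field. Let $N:\N\to\N$ satisfy $N(p+1)\geq N(p)+2$, and let $p_0\in\N\cup\{\infty\}$. The following statements, each made for all $p\leq p_0$, are equivalent.
\begin{enumerate}[(a)]
\item $\CH^p(h^w(A))=0$ for all abelian varieties $A$ and all $w>N(p)$.
\item The map \eqref{eq: hypercube} is surjective for $n>N(p)$ and all irreducible $X_1,\ldots,X_n$.
\item For every pointed connected smooth projective $X$ and every $n>N(p)$, the restriction $\CH^p(X^n)^{\Sg_n}\to\CH^p(X^{n-1})^{\Sg_{n-1}}$ is bijective.
\item For every configuration functor $F$, of any order $r$ and on any irreducible variety, $\CH^p(F)$ is generated in degree $\leq N(p)$ and has type $(N(p),N(p)+r-2)$.
\item For every connected smooth projective curve $C$ and every $n>N(p)$, the map
$$\CH^p(\Conf_{n-1}(C))_{\Sg_{n-1}}\longrightarrow\CH^p(\Conf_n(C))_{\Sg_n}$$
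is bijective.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a). Theorem \ref{thm: reduction} with $m_0=0$ gives
\begin{equation}\label{eq: with parameters}
V^p_0(X_1,\ldots,X_n;T)=0\qquad\mbox{for } p\leq p_0,\ n>N(p)\ .
\end{equation}
This contains (b).

By \eqref{eq: powers induced} we have $\CH^p(X^n)^{\Sg_n}=\bigoplus_{t\leq n}\CH^p(\Sym^t\hb(X))$, and the restriction forgets the summand $t=n$. So (c) says that
\begin{equation}\label{eq: sym}
\CH^p(\Sym^n\hb(X))=0\qquad\mbox{for } n>N(p)\ ,
\end{equation}
which follows from (b). Every abelian variety $A$ is isogenous to a factor of the Jacobian of a curve $C$, and $h^n(A)$ is then a direct summand of $\Sym^n\hb(C)$. So \eqref{eq: sym} for curves implies (a). This proves that (a), (b) and (c) are equivalent.

We now deduce (d) from (a). Localization gives an exact sequence of FI-modules in $I$:
\begin{equation}\label{eq: presentation}
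\bigoplus_{\substack{S\subset I\\ |S|\leq r}}\CH^p\big(h_{d|S|}(Z(S))\otimes h(X^{I\setminus S})\big)\longrightarrow\CH^p(X^I)\longrightarrow\CH^p(F(I))\longrightarrow 0\ .
\end{equation}
By \eqref{eq: powers induced} its first two terms are $\Ind W_1$ and $\Ind W_0$, where
$$W_0(B)=\CH^p(\hb(X)^{\otimes B})\ ,\qquad W_1(B)=\bigoplus_{\substack{S\subset B\\ |S|\leq r}}\CH^p\big(h_{d|S|}(Z(S))\otimes\hb(X)^{\otimes B\setminus S}\big)\ .$$
By \eqref{eq: with parameters}, $W_0(B)=0$ for $|B|>N(p)$. Since $Z(S)$ has codimension $\geq 1$, we have $W_1=0$ if $p=0$. If $p\geq 1$, Remark \ref{rem: strata} gives $W_1(B)=0$ for $|B|>r+N(p-1)$. Now (d) follows from Lemmas \ref{lem: induced} and \ref{lem: closure}. Statement (e) is a special case of (d), with $r=2$.

Finally assume (e). We prove (a) by induction on $p$, the case $p=0$ being trivial. Let $n>N(p)$. The space $\CH^p(\Sym^n\hb(C))$ is the quotient of $\CH^p(C^n)_{\Sg_n}$ by the pullbacks from $C^{n-1}$. By (e) and \eqref{eq: presentation}, it is spanned by cycles supported on the diagonal $\{x_1=x_2\}\simeq C\times C^{n-2}$. Such a cycle contributes zero if it is a pullback along a projection forgetting one of the last $n-2$ factors. So $\CH^p(\Sym^n\hb(C))$ is a quotient of $V^{p-1}_0(C,\ldots,C;C)$, with $n-2>N(p-1)$ reduced factors. This group vanishes by the induction hypothesis and Theorem \ref{thm: reduction}, applied in codimension $\leq p-1$. We obtain \eqref{eq: sym} for curves, and hence (a) in codimension $p$.
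\end{proof}

The difficulty remains if the range is allowed to depend on the variety.

\begin{prop}\label{prop: one curve}
Let $C$ be a connected smooth projective curve with Jacobian $J$. The following are equivalent.
\begin{enumerate}[(a)]
\item For every $p$, the FI-module $\CH^p(\Conf(C))$ is representation stable.
\item For every $p$ there is an $N$ such that $\CH^p(h^w(J^a))=0$ for all $w>N$ and all $a$.
\end{enumerate}
\end{prop}

\begin{proof}
The motive $h^w(J^a)$ is a direct summand of a sum of copies of $h^1(J)^{\otimes w}$, and it has $h^1(J)^{\otimes w}$ as a direct summand if $a\geq w$. Since $\hb(C)=h^1(J)\oplus\Q(-1)[-2]$, statement (b) says that for every $p$ we have $\CH^p(\hb(C)^{\otimes n})=0$ for large $n$. By \eqref{eq: presentation} this implies (a).

Conversely, assume (a), and assume this vanishing in codimension $p-1$. Then the first and third terms of \eqref{eq: presentation} have finite weight, hence so does the second. Lemma \ref{lem: induced} gives the vanishing in codimension $p$.
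\end{proof}

\subsection{A Postnikov system of FI-modules}

Let $F$ be a configuration functor of order $r$ on $X$. A point $x\in X^S$ determines a simplicial complex
$$K(x)=\{J\subset S\ :\ x_J\in F(J)\}\ ,$$
which can only shrink under specialization. For a simplicial complex $K$ on $S$, the set $Y_K=\{x:K(x)=K\}$ is open in the closed set $\{x:K(x)\subset K\}$. We call $(S,K)$ \emph{essential} if $Y_K\neq\varnothing$ and the minimal non-faces of $K$ cover $S$.

\begin{lem}\label{lem: codimension}
If $(S,K)$ is essential then $Y_K$ has codimension $\geq|S|/r$ in $X^S$.
\end{lem}

\begin{proof}
Choose minimal non-faces $J_1,\ldots,J_t$ covering $S$, such that each $J_i$ has an element $s_i$ outside the previous ones. By condition (i) they have at most $r$ elements, so $t\geq|S|/r$.

Let $x\in Y_K$. Then $x_{J_i\setminus\{s_i\}}$ lies in $F(J_i\setminus\{s_i\})$. By condition (ii), the fiber of $Z(J_i)$ over it has dimension $\leq d-1$, and this fiber contains $x_{J_i}$. Build the residue field of $x$ by adjoining the new coordinates of $J_1,J_2,\ldots$ in turn, with $s_i$ last among those of $J_i$. Each coordinate adds at most $d$ to the transcendence degree, and each $s_i$ adds at most $d-1$. The total is at most $d|S|-t$.
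\end{proof}

Let $C_K$ be the augmented simplicial cochain complex of $K$, twisted by the sign character of $S$, with a face $J$ placed in homological degree $|S\setminus J|$. The next proposition plays the role of the main theorem of \cite{DJ}.

\begin{prop}\label{prop: postnikov}
Fix $p$. There is a finitely filtered complex of FI-modules with homology $\CH^p(F,\bullet)$, whose associated graded complex has homology
$$I\longmapsto\bigoplus_{\substack{S\subset I\\ (S,K)\ \mathrm{essential}}}\CH^p\big(h_{d|S|}(Y_K)\otimes h(X^{I\setminus S}),\bullet\big)\otimes H_\bullet(C_K)\ .$$
\end{prop}

\begin{proof}
We resolve the cycle complex of $F(I)$ with the help of a cube, and then filter the resolution.
\begin{enumerate}[a)]
\item Let $z(I)$ be Bloch's complex of $X^I$ in codimension $p$. In degree $m$ its basis consists of the irreducible closed subsets $W\subset X^I\times\Delta^m$ of codimension $p$ meeting the faces properly. Let $x_W\in X^I$ be the image of the generic point of $W$. For $Z\subset X^I$ closed, the $W$ with $x_W\in Z$ span a subcomplex $z_Z(I)$. Bloch's localization theorem \cite{bloch} says that for $Z'\subset Z$ closed, the restriction from $z_Z(I)/z_{Z'}(I)$ to the cycle complex of $Z\setminus Z'$ is a quasi-isomorphism.

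Let $Q(I)$ be the cellular chain complex of $[0,1]^I$. For $J\subset S\subset I$, let $[J,S]$ be the face whose coordinates are $1$ on $J$, free on $S\setminus J$, and $0$ outside $S$. Its boundary involves the faces $[J\cup\{i\},S]$ and $[J,S\setminus\{i\}]$ for $i\in S\setminus J$. So the elements
$$W\otimes[J,S]\qquad\mbox{with } (x_W)_J\notin F(J)$$
span a subcomplex of $z(I)\otimes Q(I)$. Let $L(I)$ be the quotient. An injection of finite sets acts by flat pullback on cycles and by inserting coordinates $0$ on cubes. This makes $L$ a complex of FI-modules.

\item The augmentation $Q(I)\to\Q$ induces a morphism $L(I)\to z(I)/z_{Z(I)}(I)$, natural in $I$. In a fixed simplicial degree, $L(I)$ is the sum over $W$ of the relative chain complexes of the pairs $([0,1]^I,B_W)$. Here $B_W$ is the union of the faces $[J,I]$ with $(x_W)_J\notin F(J)$. If $x_W\in F(I)$ then $B_W$ is empty. Otherwise it is star-shaped about $(1,\ldots,1)$, hence contractible. So our morphism is a quasi-isomorphism, and $L$ has homology $\CH^p(F,\bullet)$.

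\item We filter $L$ by the subcomplexes $L_j$ spanned by the $W\otimes[J,S]$ with $|S|\leq j$. In $L_j/L_{j-1}$ the differential preserves $S$. We filter this quotient by the number of faces of $K((x_W)_S)$, which the differential cannot increase. Both filtrations are preserved by injections of finite sets. The associated graded complex is the sum over $(S,K)$ of the complexes
$$\big(z_Z(I)/z_{Z'}(I)\big)\otimes C_K\ ,\qquad Z=\{x:K(x_S)\subset K\}\ ,\quad Z'=\{x:K(x_S)\subsetneq K\}\ .$$
We have $Z\setminus Z'=Y_K\times X^{I\setminus S}$. If some $s\in S$ lies in no minimal non-face, then $K$ is a cone with apex $s$ and $C_K$ is acyclic. This gives the formula in the statement.

By Lemma \ref{lem: codimension} and \eqref{eq: effectivity}, the terms with $|S|>rp$ vanish. So $L_{rp}\to L$ is a quasi-isomorphism, and the filtration on $L_{rp}$ is finite.\qedhere
\end{enumerate}
\end{proof}

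\subsection{Higher Chow groups}

\begin{thm}\label{thm: higher}
Let $F$ be a configuration functor of order $r$ on an irreducible variety $X$.
\begin{enumerate}[1)]
\item The FI-module $\CH^p(F,m)$ has type $(rp,rp)$, for all $p$ and $m$, in each of the following cases.
\begin{enumerate}[(i)]
\item $X$ has zero-cycles supported in genus $0$.
\item $k=\overline{\mathbb{F}}_q$, $X$ is smooth projective with finite-dimensional motive, and $F$ is diagonal.
\item The hypotheses of Theorem \ref{thm: reduction} hold with $N(p)=2p$ and $p_0=m_0=\infty$.
\end{enumerate}
\item If $X$ has zero-cycles supported in genus $g$, then $\CH^p(F,m)$ has stability degree $\leq rp+2g$ for all $p$ and $m$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem: closure} it suffices to treat the FI-module displayed in Proposition \ref{prop: postnikov}, whose direct summands include the homology of each graded piece. By \eqref{eq: powers induced} it is $\Ind W$, where
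$$W(B)=\bigoplus_{\substack{S\subset B\\ (S,K)\ \mathrm{essential}}}\CH^p\big(h_{d|S|}(Y_K)\otimes\hb(X)^{\otimes B\setminus S},\bullet\big)\otimes H_\bullet(C_K)\ .$$
Fix a summand and let $c$ be the codimension of $Y_K$, so that $h_{d|S|}(Y_K)\in\D_c$. We may assume that $c\leq p$, since otherwise the summand is zero. By Lemma \ref{lem: codimension} we have $|S|\leq rc$.
\begin{enumerate}[1)]
\item By Lemma \ref{lem: induced} we must show that the summand vanishes if $|B|>rp$. In that case
$$b=|B\setminus S|>r(p-c)\geq 2(p-c)\ .$$
In case (i), Lemma \ref{lem: zero cycles} gives $\hb(X)\in\D_1$, and \eqref{eq: effectivity} applies because $c+b>p$. In case (ii), $Y_K$ is a finite union of locally closed copies of spaces $\Conf_j(X)$. By localization, $h_{d|S|}(Y_K)$ lies in the triangulated category generated by the $h(X^j)(-c')[-2c']$ with $c'\geq c$, and Lemma \ref{lem: frobenius} applies. In case (iii) we use Theorem \ref{thm: reduction} and Remark \ref{rem: strata}.

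\item Let $B=A\sqcup[t]$ with $t>rp+2g$. The set $[t]\setminus S$ has $t'>r(p-c)+2g$ elements. Its symmetric group preserves our summand and acts on it by permuting factors $\hb(X)$. By Lemma \ref{lem: zero cycles}, the coinvariants are higher Chow groups of an object of $\D_{c+t'-2g}$, tensored with $H_\bullet(C_K)$. They vanish because $c+t'-2g>p$. So every summand maps to zero in $W(B)_{\Sg_t}$, and Lemma \ref{lem: induced} applies.\qedhere
\end{enumerate}
\end{proof}

Part 2) applies to every curve, but gives no bound on the weight. Theorem \ref{thm: systems} supplies one on each step of an exhaustive filtration.

\begin{coro}
Let $F$ be a configuration functor of order $r$ on a connected smooth projective curve of genus $g$. For $e\geq 1$, the image of $R^p_e$ in $\CH^p(F)$ has type $(\gamma p,\max(\gamma p,rp+2g))$, where $\gamma$ depends only on $e$ and $g$. These images exhaust $\CH^p(F)$.
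\end{coro}

\begin{proof}
The image is a quotient of $R^p_e$. This bounds its weight, and shows that the maps of coinvariants are surjective for $n\geq\gamma p$. It is also a submodule of $\CH^p(F)$, so these maps are injective for $n\geq rp+2g$. Finally, every class on $F([e])$ extends to $X^e$.
\end{proof}

\end{document}
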